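\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Generators of uniform pro-$p$ groups]{A short proof of the
  Klopsch--Snopce characterisation of uniform pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Klopsch and Snopce conjectured that, for odd primes $p$, the
  equality $d(G) = \dim(G)$ singles out the uniform groups among the
  torsion-free pro-$p$ groups $G$ of finite rank.  They verified this
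  for soluble groups and for groups of dimension less than $p$, and
  Gonz\'alez-S\'anchez and Zugadi-Reizabal verified it for $p \geq 5$.

  We give a short proof which works for all odd primes, including
  $p=3$.  It consists of an elementary count in one finite quotient
  of~$G$.  For $p \geq 5$ it also applies when $G$ is merely assumed
  to have no non-trivial finite normal subgroup, and so it removes
  the solubility hypothesis from the theorems of Klopsch and Snopce.
\end{abstract}

\maketitle

\section{Introduction}

The theory of $p$-adic analytic groups was founded by
Lazard~\cite{La65} and later recast in group-theoretic terms by
Lubotzky and Mann~\cite{LuMa87}.  In its modern form, for which we
refer to~\cite{DidSMaSe99}, it studies a pro-$p$ group of finite rank
by passing to a uniform open subgroup.  It is therefore useful to be
able to tell from simple invariants whether a given group is already
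uniform.

Let $p$ be an odd prime.  We call a pro-$p$ group $G$ \emph{powerful}
if $G/G^p$ is abelian, and \emph{uniform} if, in addition, it is
finitely generated and torsion-free.  (This agrees with the usual
definition, by \cite[Theorem~4.5]{DidSMaSe99}.)  We write $d(G)$ for
the least number of generators of $G$, and $\rank(G)$ for the
\emph{rank} of $G$, the supremum of $d(H)$ over all subgroups $H \leq
G$.  If $G$ has finite rank, then it has uniform open subgroups, and
all of them need the same number of generators.  This number is the
\emph{dimension} $\dim(G)$.  Such a group also has a largest finite
normal subgroup, its \emph{periodic radical}~$\pi(G)$.

By definition, $d(G) = \dim(G)$ whenever $G$ is uniform.  Klopsch and
Snopce \cite[Conjecture~1.1]{KlSn} predicted that the converse holds
for torsion-free pro-$p$ groups of finite rank.  Their main results
\cite[Theorems~1.2, 1.3 and~1.5]{KlSn} state that a pro-$p$ group $G$
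of finite rank with $d(G) = \dim(G)$ is uniform in each of the
following situations:
\begin{enumerate}
\item[(i)] $p \geq 5$, the group $G$ is soluble and $\pi(G)=1$;
\item[(ii)] $p=3$ and $G$ is soluble and torsion-free;
\item[(iii)] $p \geq 3$, the $p$-power map on $G$ is injective, and
  $G$ has an open PF-embedded subgroup in the sense
  of~\cite{FeGoJa08}.
\end{enumerate}
From (iii) they deduced the conjecture for $p > \dim(G)$.  Soon
afterwards Gonz\'alez-S\'anchez and Zugadi-Reizabal~\cite{GoZu}
established the conjecture for $p \geq 5$.  They obtained it from a
statement about finite $p$-groups which, as they showed, is false for
$p=3$.

\subsection{Main results} \label{sec:main-results} The aim of this
note is to prove the following theorem by a short and direct argument.

\begin{thm} \label{thm:main} Let $G$ be a pro-$p$ group of finite
  rank, and suppose that
  \begin{enumerate}
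  \item[\textup{(a)}] $p \geq 3$ and $G$ is torsion-free, or
  \item[\textup{(b)}] $p \geq 5$ and $\pi(G)=1$.
  \end{enumerate}
  Then $d(G) \leq \dim(G)$, and equality holds if and only if $G$ is
  uniform.
\end{thm}

Case (a) is the full conjecture.  It covers (ii), and also (iii),
because a group with injective $p$-power map has no elements of
order~$p$.  Case (b) covers~(i).  The inequality $d(G) \leq \dim(G)$
is due to Klopsch \cite[Proposition~1.2 and Theorem~1.3]{Kl11}; here
it is a by-product and is not assumed.  To our knowledge, the
description of the equality case has not been obtained before in this
generality, either in (a) for $p=3$ or in~(b).

The proofs of (i) and (ii) in~\cite{KlSn} reduce to just-infinite
groups by means of Klopsch's inequality.  They then use the
classification of integral representations of cyclic groups of
order~$p$ and a bound for the ranks of finite $p$-subgroups of
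$\GL_d(\Q_p)$.  The proof of (iii) uses potent filtrations and Haar
measure.  The proof in~\cite{GoZu} uses the theory of $w$-maximal
groups from~\cite{GoKl11}, which draws on power-commutator congruences
from~\cite{FeGoJa08}.  It arrives at a subgroup of class at most $3$,
and needs $p \geq 5$ in order to apply the theory of regular
$p$-groups.  One then returns to pro-$p$ groups
through~\cite[Proposition~1.10]{KlSn}.

Our proof needs only basic facts about uniform groups and commutator
identities, and it runs as follows.  Take a powerful open normal
subgroup $M$ of least index in $G$.  If $M \neq G$ and $d(G) \geq
\dim(G)$, then $G/M^p$ has a normal subgroup $H$ which needs at least
$\dim(G)$ generators, is strictly larger than $M/M^p$ in order, and
has central Frattini subgroup.  The $p$-power map is an endomorphism
of $H$, and a look at its kernel shows that $H$ is powerful and
contains $M/M^p$.  This contradicts the choice of~$M$.

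The way in which $H$ is found is not new.  It is the centraliser
argument of Thompson~\cite{Th69}, applied to numbers of generators by
Laffey~\cite{Laf73} and Kahn~\cite{Ka91}.  We follow the version in
\cite[Theorem~3.3]{GoKl11}, and keep the subgroups normal as in
\cite[Lemma~4.2]{Kl11}.  Bounding the number of generators by counting
elements of order $p$ also goes back to~\cite{Laf73}, and was applied
to pro-$p$ groups in~\cite{Kl11}.  What we add is the observation that
Thompson's argument preserves a strict lower bound on the order, and
that this can be played off against an extremal choice of~$M$.

\subsection{An application} The rank may be used in place of the
dimension.  This gives the second form of the conjecture, stated in
\cite[Section~2.1]{KlSn}.

\begin{cor} \label{cor:rank} For $p \geq 3$, a finitely generated
  torsion-free pro-$p$ group $G$ is uniform if and only if $\rank(G) =
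  d(G)$.
\end{cor}

\subsection{Notation} From now on $p$ is odd, unless stated otherwise.
Subgroups of pro-$p$ groups are closed, and generation is meant
topologically.  We write $G^p$ for the subgroup generated by all $p$th
powers, $\Zen(G)$ for the centre, and $\Phi(G) = G^p[G,G]$ for the
Frattini subgroup, so that $\lvert G : \Phi(G) \rvert = p^{d(G)}$.
Our conventions are $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$, and
longer commutators are left-normed.

\section{Uniform pro-$p$ groups} \label{sec:uniform}

\subsection{} We list the standard facts on which the proof relies.
\begin{enumerate}
\item[(U1)] Every pro-$p$ group of finite rank has a powerful open
  normal subgroup \cite[Theorem~3.13]{DidSMaSe99}.
\item[(U2)] The torsion elements of a finitely generated powerful
  pro-$p$ group form a finite characteristic subgroup
  \cite[Theorem~4.20]{DidSMaSe99}.
\item[(U3)] If $M$ is uniform of dimension $d$, then $M/M^p$ is
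  elementary abelian of order $p^d$, and $a \mapsto a^p$ is a
  bijection from $M$ onto $M^p$ \cite[Lemma~4.10]{DidSMaSe99}.
\item[(U4)] Such a group $M$ carries the structure of a free
  $\Z_p$-module of rank $d$ on which all automorphisms of $M$ act
  linearly, and the identity map induces an isomorphism $M/M^p \cong
  M/pM$ \cite[Corollary~4.15, Theorem~4.17 and
  Corollary~4.18]{DidSMaSe99}.
\end{enumerate}
The last of these is needed only in case (b) of
Theorem~\ref{thm:main}.

\subsection{} The proof of the theorem rests on two lemmas.  The first
is Thompson's argument, with the order of the subgroup taken into
account.

\begin{lem} \label{lem:finite} Let $Q$ be a finite $p$-group, and let
  $d \geq 0$ be an integer with $d(Q) \geq d$ and $\lvert Q \rvert >
  p^d$.  Then there exists $H \trianglelefteq Q$ such that
  \begin{displaymath}
    d(H) \geq d, \qquad \lvert H \rvert > p^d \qquad \text{and} \qquad
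    \Phi(H) \leq \Zen(H).
  \end{displaymath}
\end{lem}

\begin{proof}
  Choose $H \trianglelefteq Q$ minimal subject to the first two
  conditions, and assume that $[\Phi(H),H] \neq 1$.  This commutator
  subgroup is normal in $Q$, so it has a subgroup $K$ of index $p$
  with $K \trianglelefteq Q$.  Put $P = H/K$.  As $K \leq \Phi(H)$, we
  have $d(P) = d(H) \geq d$.  The group $T = [\Phi(P),P]$ has order
  $p$ and is therefore central in~$P$.  Put
  \begin{displaymath}
    C = \Cen_P(\Phi(P)) \qquad \text{and} \qquad D = \Phi(P) \cap
    \Zen(P),
  \end{displaymath}
  so that $1 \neq T \leq D \leq C \neq P$.  We claim that $C/D$ is
  elementary abelian of order at least $p^d$.

  Since $T$ is central, the commutator map $P \times \Phi(P) \to T$ is
  multiplicative in each variable.  It embeds $P/C$ into
  $\Hom(\Phi(P)/D,T)$.  Hence $\lvert P:C \rvert \leq \lvert \Phi(P):D
  \rvert$, that is,
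  \begin{displaymath}
    \lvert C:D \rvert \geq \lvert P:\Phi(P) \rvert \geq p^d.
  \end{displaymath}

  Next fix $h \in P$.  For $c \in C$, the element $u = [c,h]$ lies in
  $C \cap \Phi(P) \leq \Zen(C)$.  Thus $c \mapsto [c,h]$ is a
  homomorphism from $C$ to $\Zen(C)$.  Since $h^p \in \Phi(P)$ and
  $[u,h] \in T$, and since $p$ is odd,
  \begin{displaymath}
    1 = [c,h^p] = u \, u^h \cdots u^{h^{p-1}} = u^p \,
    [u,h]^{p(p-1)/2} = u^p.
  \end{displaymath}
  So the homomorphism has elementary abelian image, and its kernel
  contains~$\Phi(C)$.  As $h$ was arbitrary, $\Phi(C) \leq \Zen(P)$.
  Together with $\Phi(C) \leq \Phi(P)$ this gives $\Phi(C) \leq D$,
  and the claim follows.

  The pre-image $H_0$ of $C$ in $H$ is a proper subgroup of $H$, and
  it is normal in $Q$ because $H$ and $K$ are.  It maps onto $C/D$
  with non-trivial kernel, as $D \neq 1$.  Hence $d(H_0) \geq d$ and
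  $\lvert H_0 \rvert > p^d$, contrary to the choice of~$H$.
\end{proof}

The second lemma is the only place where hypotheses (a) and (b) are
used.  Its torsion-free case is \cite[Lemma~2.5]{KlSn}, whose short
proof we include.  For the other case we add an eigenvalue argument of
a kind that goes back to Minkowski.

\begin{lem} \label{lem:roots} Let $G$ be as in Theorem~\ref{thm:main},
  and let $M$ be a powerful open normal subgroup of least index
  in~$G$.  Then $M$ is uniform, and it contains every $x \in G$ such
  that $x^p \in M^p$ and $[M,x,x,x] \leq M^p$.
\end{lem}

\begin{proof}
  In both cases $\pi(G)=1$.  By (U2), the group $M$ is torsion-free
  and hence uniform.  By (U3), we have $x^p = a^p$ for a unique $a \in
  M$.  Since also $a^x \in M$ and $(a^x)^p = x^p$, the elements $a$
  and $x$ commute.  Thus $t = xa^{-1}$ satisfies $t^p = 1$.  In case
  (a) we obtain $x = a \in M$.

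  Now suppose that $p \geq 5$, and put $d = \dim(M)$ and $V = M/M^p$.
  By (U4), conjugation by $t$ acts on $M$ as a matrix $\tau \in
  \GL_d(\Z_p)$ with $\tau^p = 1$.  As $t$ and $x$ act in the same way
  on $V$, we have $(\tau-1)^3 = p\beta$ for a matrix $\beta$
  over~$\Z_p$.  If $\tau \neq 1$, then some eigenvalue $\zeta$ of
  $\tau$ is a primitive $p$th root of unity, and $(\zeta-1)^3/p$ is an
  eigenvalue of $\beta$.  This is impossible, because its $p$-adic
  valuation is $3/(p-1) - 1 < 0$.  Hence $\tau = 1$, and $x$
  centralises~$V$.

  The pre-image $N \leq G$ of any abelian normal subgroup of $G/M^p$
  containing $V$ satisfies $[N,N] \leq M^p \leq N^p$, and so $N=M$.
  Thus $V$ is a maximal abelian normal subgroup of the finite
  $p$-group $G/M^p$.  Such a subgroup is self-centralising, whence $x
  \in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $d = \dim(G)$.  Using (U1), choose a powerful open normal
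  subgroup $M$ of least index in~$G$.  It is uniform by
  Lemma~\ref{lem:roots}.  Since uniform groups of dimension $d$ need
  exactly $d$ generators, it is enough to show that $d(G) \geq d$
  implies $G=M$.

  Assume that $d(G) \geq d$ and $G \neq M$, and put $Q = G/M^p$ and $V
  = M/M^p$.  Then $\lvert Q \rvert > \lvert V \rvert = p^d$, and $d(Q)
  = d(G) \geq d$ because $M^p \leq \Phi(G)$.  Let $H \trianglelefteq
  Q$ be as in Lemma~\ref{lem:finite}.

  As $\Phi(H)$ is central in $H$, for all $x,y \in H$ we have $[y,x]^p
  = [y,x^p] = 1$ and
  \begin{displaymath}
    (xy)^p = x^p y^p [y,x]^{p(p-1)/2} = x^p y^p.
  \end{displaymath}
  So $x \mapsto x^p$ is an endomorphism of $H$ with image~$H^p$.  Let
  $E$ be its kernel.  Since $H$ is normal in $Q$, we have $[V,H,H,H]
  \leq [H,H,H] = 1$, and Lemma~\ref{lem:roots} yields $E \leq V$.
  Therefore
  \begin{displaymath}
    p^d \leq \lvert H:\Phi(H) \rvert \leq \lvert H:H^p \rvert = \lvert
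    E \rvert \leq \lvert V \rvert = p^d.
  \end{displaymath}
  Equality holds throughout, so that $\Phi(H) = H^p$ and $V = E \leq
  H$.

  Let $N \trianglelefteq G$ be the pre-image of~$H$.  It contains $M$,
  and does so properly because $\lvert H \rvert > p^d$.  Moreover,
  $[N,N] \leq N^p M^p = N^p$.  Thus $N$ is a powerful open normal
  subgroup of smaller index than $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
  If $\rank(G) = d(G)$, then $G$ has finite rank, and a uniform open
  subgroup $U$ gives $d(G) \geq d(U) = \dim(G)$.  By
  Theorem~\ref{thm:main}, the group $G$ is uniform.  Conversely, every
  finitely generated powerful pro-$p$ group satisfies $\rank(G) =
  d(G)$, by \cite[Theorem~3.8]{DidSMaSe99}.
\end{proof}

\subsection{} We end with two comments on small primes.  First, the
examples below, taken from~\cite{KlSn}, show that neither bound on $p$
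in Theorem~\ref{thm:main} can be lowered.

\begin{example}
  Let $\xi$ be a primitive cube root of unity, and let $G = \langle
  \xi \rangle \ltimes \Z_3[\xi]$, with $\xi$ acting by multiplication.
  Then $\pi(G)=1$ and $d(G) = \dim(G) = 2$, but $G$ has torsion.  So
  (b) does not extend to $p=3$.  Likewise, let $G = \Z_2 \ltimes
  \Z_2$, with a generator of the first factor inverting the second.
  This group is torsion-free with $d(G) = \dim(G) = 2$, but it fails
  the condition $[G,G] \leq G^4$ which defines powerful pro-$2$
  groups.  So (a) does not extend to $p=2$.
\end{example}

Secondly, we explain why the finite counterexamples in~\cite{GoZu} are
no obstacle for $p=3$.  They are non-powerful $2$-generator $3$-groups
in which the elements of order $3$ generate a subgroup of order~$9$.
In each of them, this subgroup lies properly inside an abelian normal
subgroup.  In case (a) of our proof, the elements of order $p$ in
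$G/M^p$ generate $M/M^p$, and the choice of $M$ makes this a maximal
abelian normal subgroup.  So those groups never occur as~$G/M^p$.

\end{document}
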